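\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,a4,array}
\usepackage{amsthm}
\usepackage{etoolbox}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{fact}[prop]{Fact}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\AtEndEnvironment{example}{\null\hfill$\diamond$}
\newtheorem{remark}[prop]{Remark}
\AtEndEnvironment{remark}{\null\hfill$\diamond$}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\ggr}{\gamma_{\operatorname{gr}}}
\newcommand{\usp}{\operatorname{usp}}

\begin{document}
\title{Forcing in grids and tori \\ of dimension $3$ and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
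We study forcing in Cartesian products of any number of graphs.
We prove that the zero forcing number of $G_1 \cp \cdots \cp G_d$
is at least its order divided by $\max_i q(G_i)$,
where $q$ is the minimum number of distinct eigenvalues.
The proof weights edges by matrices and twists the factors by roots of unity.

This determines the zero forcing number and the Grundy domination number
of every grid and of every product of even cycles.
In a grid, a smallest facet is a minimum zero forcing set,
and its size is the maximum nullity over $\CC$.

The same construction gives the minimum forcing number of perfect matchings
for every product of even cycles and for every cube of even side.
This extends theorems of Riddle, of Pachter and Kim and of Diwan,
which treat two-dimensional tori, squares and hypercubes.
\end{abstract}

\section{Introduction}

\footnotetext{2020 {\em Mathematics Subject Classification}.
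Primary 05C50; Secondary 05C69, 05C70, 05C76.
{\em Keywords and phrases} Zero forcing, Grundy domination,
perfect matchings, Cartesian products, grids}

A {\em grid} of dimension $d$ is a Cartesian product
$P_{L_1} \cp \cdots \cp P_{L_d}$ of paths,
and a {\em torus} is a product of cycles.
We consider three classical ways of measuring how much of such a graph
is determined by a small part of it.
Throughout, graphs are finite and simple, $|G|$ is the order of $G$
and $N[v]$ is the closed neighborhood of a vertex $v$.

Color some vertices of $G$.
If a colored vertex has exactly one uncolored neighbor,
it {\em forces} that neighbor, which becomes colored.
The {\em zero forcing number} $Z(G)$ is the least size of a set
from which the whole graph gets colored.
It was introduced to bound the nullity of matrices \cite{AIM}
and to control quantum spin networks \cite{BG}.
The {\em Grundy domination number} $\ggr(G)$ is the greatest length
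of a sequence $v_1, \ldots, v_k$ in which no $N[v_i]$ is contained in
$\bigcup_{j<i} N[v_j]$.
Finally, the {\em minimum forcing number} $f(G)$ is the least size
of a set of edges contained in exactly one perfect matching.
For a grid, $f$ is the least number of dominoes
which determine a tiling of the corresponding box.

In a grid, the obvious zero forcing set is a facet.
Whether one can do better appears to have been open
already for the $n \times n \times n$ grid.
The known results are as follows.

\begin{itemize}
\item For $d = 2$, both $Z$ and $\ggr$ are known for all products
of paths and cycles (see \cite{AIM, Benson, Bresar2016}).
The algebraic proofs use matrices $A \otimes I - I \otimes B$
where $A$ and $B$ have matching spectra.
For three factors $P_n$, sums of matrices with equally spaced spectra
give the lower bound $(\frac34 + o(1))n^2$, while a facet has $n^2$ vertices.

\item For $d \ge 3$, isoperimetric inequalities determine $\ggr$,
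and with it $Z$, when one factor is longer than all the others together.
Precisely, \cite{Bresar2016} treats grids with
$L_d \ge L_1 + \cdots + L_{d-1} + 1$
and tori $C_{2k_1} \cp \cdots \cp C_{2k_d}$ with
$k_d \ge k_1 + \cdots + k_{d-1} + 2$.

\item In every dimension, $Z$ is known for hypercubes \cite{AIM}
and for Hamming graphs \cite{ASZ}.

\item For $d = 2$, we have $f(P_{2k} \cp P_{2k}) = k$ \cite{PK} and
$f(C_{2k} \cp C_{2l}) = 2k$ for $k \le l$ \cite{Riddle}.
Rectangles were settled only recently \cite{rectangle}.

\item Diwan \cite{Diwan} proved by a rank argument that
$f(Q_d) = 2^{d-2}$ for the hypercube,
and asked for other bipartite graphs to which the method applies.
It has been extended to $G \cp K_2$ and $G \cp C_{2k}$
when $G$ is bipartite and has a weighted adjacency matrix with $A^2 = I$
(see \cite{Mohammadian, SZ, TZ}).
Paths with at least $3$ vertices and even cycles with at least $6$
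have no such matrix, and neither does any product having them as a factor.
\end{itemize}

We remove these restrictions by passing from squares to $m$-th powers
and from numbers to matrices.
Call a complex matrix, indexed by the vertices of $G$,
a {\em scalar weighting} of $G$ if its nonzero off-diagonal entries
are exactly those which correspond to edges.
Let $q(G)$ be the least number of distinct eigenvalues
of a real symmetric scalar weighting (see \cite{Ahmadi}).
Matrix-valued weightings are defined in Section~\ref{section:weightings}.
In Section~\ref{section:twisted} we construct their {\em twisted product}
and prove the following inequality.

\begin{theo}
\label{theo:product}
Let $m \ge 1$.
For $1 \le i \le d$, let $A_i$ be a scalar weighting of a graph $G_i$
and let $\pi_i$ be a monic polynomial of degree $m$. Then
\[ Z(G_1 \cp \cdots \cp G_d) \ge
\frac{1}{m} \prod_{i=1}^{d} \dim\ker \pi_i(A_i). \]
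In particular,
$Z(G_1 \cp \cdots \cp G_d) \ge |G_1| \cdots |G_d| / \max_i q(G_i)$.
\end{theo}

The loss $1/m$ is paid only once, however many factors there are.

\begin{coro}
\label{coro:fiber}
If $G_1, \ldots, G_d$ are arbitrary graphs with at most $m$ vertices each then
$Z(G_1 \cp \cdots \cp G_d \cp P_m) = |G_1| \cdots |G_d|$.
\end{coro}

Define the {\em span} of the path $P_n$ ($n \ge 2$) to be $n$
and the span of the cycle $C_n$ to be $\lceil n/2 \rceil$.
The next result is proved in Section~\ref{section:paths}.

\begin{theo}
\label{theo:zero}
Let $G$ be a Cartesian product of paths and cycles
and let $m$ be the largest span of a factor.
\begin{enumerate}
\item If some factor is $P_m$ or $C_{2m}$ then $Z(G) = |G|/m$.
\item If $C_{2m-1}$ is the only factor of span $m$, and it occurs once,
then $Z(G) = 2|G|/(2m-1)$.
\end{enumerate}
In both cases $\ggr(G) = |G| - Z(G)$.
In particular, for $L_1 \le \cdots \le L_d$,
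\[ Z(P_{L_1} \cp \cdots \cp P_{L_d}) = L_1 \cdots L_{d-1}. \]
\end{theo}

\begin{remark}
\label{remark:odd}
One case is not covered: the span $m$ is attained several times,
always by odd cycles.
The formulas do fail there, since $Z(C_n \cp C_n) = 2n-1$
for odd $n$ \cite{Benson}.
In this case we obtain only bounds.
Their ratio tends to $1$ exponentially fast
in the number of factors $C_{2m-1}$; see Remark~\ref{remark:oddbounds}.
\end{remark}

For grids, matrix-valued weights can be avoided.
In Section~\ref{section:symmetric} we exhibit a complex symmetric
scalar weighting of nullity $L_1 \cdots L_{d-1}$,
which is the largest possible.
Perfect matchings require weightings with zero diagonal.
These are constructed in Section~\ref{section:hollow}
and used in Section~\ref{section:matchings}.

\begin{theo}
\label{theo:matchings}
\leavevmode
\begin{enumerate}
\item If $2 \le k_1 \le \cdots \le k_d$ then
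\[ f(C_{2k_1} \cp \cdots \cp C_{2k_d}) = (2k_1) \cdots (2k_{d-1}). \]
\item If $d \ge 2$, $L_1 \le \cdots \le L_{d-1} = L_d$ and $L_d$ is even then
\[ f(P_{L_1} \cp \cdots \cp P_{L_d}) = \tfrac12\, L_1 \cdots L_{d-1}. \]
\end{enumerate}
\end{theo}

Thus a domino tiling of the cube $[0,L]^d$, $L$ even,
is never determined by fewer than $L^{d-1}/2$ of its dominoes,
and some tiling is determined by exactly that many.
Finally, Section~\ref{section:powers} gives an upper bound
which matches Theorem~\ref{theo:product} asymptotically
for the Cartesian powers of many graphs, including odd cycles.

\smallskip

Three questions remain open.
We do not know the exact value of $Z$ in the case of Remark~\ref{remark:odd},
nor the value of $f$ for a general grid whose two longest sides differ.
We also do not know whether the nullity $L_1 \cdots L_{d-1}$
is always attained by a {\em real} symmetric matrix.

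\section{Examples}
\label{section:examples}

The following small cases show the three ingredients of the proofs.
Here $\omega = e^{2\pi i/3}$.

\begin{example}
\label{example:333}
The matrix
\[ B = \begin{pmatrix} 0 & 1 & 0 \\ 1 & 0 & 1 \\ 0 & -1 & 0 \end{pmatrix} \]
is a scalar weighting of $P_3$ with $B^3 = 0$.
Let $B_1, B_2, B_3$ be copies of $B$
acting on the three coordinates of the grid $P_3 \cp P_3 \cp P_3$.
Take invertible matrices $U_1, U_2, U_3$
with $U_j U_i = \omega U_i U_j$ for $i < j$, and set
\[ A = B_1 \otimes U_1 + B_2 \otimes U_2 + B_3 \otimes U_3. \]
All mixed terms in $A^3$ cancel, so that $A^3 = 0$.
The kernel of $A$ therefore fills at least a third of the space.
This implies that a zero forcing set contains
at least a third of the $27$ vertices.
\end{example}

\begin{example}
\label{example:666}
Let $(e_h)_{h \in \ZZ/(6)}$ be the standard basis
indexed by the vertices of $C_6$, and define
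$B e_h = e_{h+1} - \omega^{h-1} e_{h-1}$.
Again $B^3 = 0$ (Lemma~\ref{lemma:hollowcycle}), and the diagonal of $B$ is zero.
The construction of Example~\ref{example:333} now shows that
$f(C_6 \cp C_6 \cp C_6) \ge 216/6 = 36$.
\end{example}

\begin{example}
\label{example:44}
Number the vertices of $P_4 \cp P_4$ as follows:
\[ \begin{array}{cccc}
7 & 5 & 4 & 3 \\
8 & 6 & \mathbf{2} & \mathbf{1} \\
9 & 10 & \mathbf{14} & \mathbf{16} \\
11 & 12 & 13 & 15
\end{array} \]
Let $\sigma$ move each vertex one step counterclockwise along its ring,
so that the inner ring is $2 \mapsto 6 \mapsto 10 \mapsto 14 \mapsto 2$.
For each $v$ not in bold, $\sigma(v)$ is the largest element of $N[v]$.
By Lemma~\ref{lemma:rings}, this gives
$f(P_4 \cp P_4 \cp H) \le 2|H|$ for every bipartite graph $H$.
\end{example}

\section{Weightings}
\label{section:weightings}

Let $G$ be a graph with vertex set $V$.
We view an operator $A$ on $\CC^V \otimes \CC^r$
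as a matrix of $r \times r$ blocks $A_{uv}$, $u, v \in V$,
and write $\nu(A) = \frac1r \dim\ker A$.

\begin{defin}
\label{defin:weighting}
The operator $A$ is a {\em weighting} of $G$, of {\em size} $r$,
if for $u \ne v$ the block $A_{uv}$ is invertible when $u$ and $v$ are adjacent
and is zero otherwise.
A weighting is {\em looped} if all blocks $A_{vv}$ are invertible
and {\em hollow} if all of them are zero.
\end{defin}

Scalar weightings are the weightings of size $1$.
For them, the three bounds below are known (see \cite{AIM, Lin, Diwan}),
and the proofs carry over to any size.

\begin{lemma}
\label{lemma:bounds}
Let $A$ be a weighting of $G$.
\begin{enumerate}
\item We have $Z(G) \ge \nu(A)$.
\item If $A$ is looped then $\ggr(G) \le |G| - \nu(A)$.
\item If $A$ is hollow and $G$ is bipartite with a perfect matching
then $f(G) \ge \nu(A)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
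Let $S$ be a zero forcing set and let $x \in \ker A$ vanish on $S$.
Suppose that $x$ vanishes on the vertices colored so far and that $u$ forces $v$.
The block row $u$ reads $A_{uv} x_v = 0$, so that $x_v = 0$.
Hence $x = 0$.
Restriction to $S$ is therefore injective on $\ker A$,
and $\dim\ker A \le r|S|$.

For the second item, take a sequence $v_1, \ldots, v_k$ and vertices
$u_i \in N[v_i] \smallsetminus \bigcup_{j<i} N[v_j]$.
The block $A_{v_j u_i}$ is zero for $j < i$ and invertible for $j = i$.
Thus $A$ has rank at least $rk$.

For the third item, let $F$ be a set of edges
contained in exactly one perfect matching.
Let $b_1w_1, \ldots, b_kw_k$ be the other edges of this matching,
with $b_i$ black and $w_i$ white.
They lie on no alternating cycle avoiding $F$,
so we can number them in such a way that
$b_i$ is adjacent to $w_j$ only if $j \le i$.
The block matrices $(A_{b_iw_j})$ and $(A_{w_jb_i})$
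are then triangular with invertible diagonal blocks.
Since $A$ is hollow, the blocks between vertices of equal color vanish.
Thus $A$ has rank at least $2rk = r(|G| - 2|F|)$.
\end{proof}

In the other direction we use two standard observations
(see \cite{AIM, Bresar2017}).

\begin{lemma}
\label{lemma:easy}
For all graphs, $Z(G \cp H) \le Z(G)\,|H|$ and $\ggr(G) \ge |G| - Z(G)$.
\end{lemma}

\begin{proof}
If $S$ is a zero forcing set of $G$, color $S \times V(H)$.
Each force in $G$ can be performed in all copies of $G$
before passing to the next one. This proves the first inequality.
For the second, suppose that $u_i$ forces $v_i$ at step $i$,
for $1 \le i \le k = |G| - Z(G)$.
Then $u_i \in N[v_i]$ and $u_i \notin N[v_j]$ for $j > i$,
so that $v_k, \ldots, v_1$ is a sequence as in the definition of $\ggr$.
\end{proof}

\section{Twisted products}
\label{section:twisted}

Fix $m \ge 1$ and a primitive $m$-th root of unity $\omega$.
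We recall a classical identity \cite{Potter}.
It holds because the Gaussian binomial coefficients
$\binom{m}{j}_\omega$ vanish for $0 < j < m$.

\begin{fact}
\label{fact:potter}
If square matrices satisfy $YX = \omega XY$ then $(X+Y)^m = X^m + Y^m$.
\end{fact}

Let $R$ and $\Omega$ act on $\CC^{\ZZ/(m)}$ by
$R e_j = e_{j+1}$ and $\Omega e_j = \omega^j e_j$,
so that $\Omega R = \omega R \Omega$.
For $1 \le i \le d$, define
\[ U_i = \underbrace{\Omega \otimes \cdots \otimes \Omega}_{i-1}
\otimes R \otimes \underbrace{I \otimes \cdots \otimes I}_{d-i}. \]
Then $U_i^m = I$ and $U_j U_i = \omega U_i U_j$ for $i < j$.

\begin{defin}
\label{defin:twisted}
Let $A_i$ be a weighting of $G_i$ of size $r_i$, acting on the space $W_i$.
Let $\tilde A_i$ be the operator on $W_1 \otimes \cdots \otimes W_d$
which acts as $A_i$ on the $i$-th factor and as the identity on the others.
The {\em twisted product of order $m$} is
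\[ A = \sum_{i=1}^{d} \tilde A_i \otimes U_i. \]
\end{defin}

For $m = 2$ the matrices $U_i$ play the role of the signs
$(-1)^{x_1 + \cdots + x_{i-1}}$ on edges in direction $i$.
These signs appear in Huang's matrix for the hypercube \cite{Huang}
and in the Kasteleyn matrices of Klivans and Saldanha \cite{KS}.
Tikaradze \cite{Tikaradze} replaced them by roots of unity
for powers of a directed cycle.
The algebra in the next two lemmas is that used
to linearize sums of products in the theory of matrix factorizations
(see \cite{BH}).
What we add is that both operations preserve weightings.

\begin{lemma}
\label{lemma:twisted}
The twisted product $A$ is a weighting of $G_1 \cp \cdots \cp G_d$,
of size $r_1 \cdots r_d\, m^d$. It is hollow if all $A_i$ are. Moreover,
\begin{equation}
\label{equation:power}
A^m = \sum_{i=1}^{d} \tilde A_i^m \otimes I,
\qquad
\nu(A) \ge \frac1m\, \nu(A^m) \ge \frac1m \prod_{i=1}^{d} \nu(A_i^m).
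\end{equation}
If $((A_i)_{v_iv_i})^m = c_i I$ for all $i$ and $v = (v_1, \ldots, v_d)$,
then $(A_{vv})^m = (c_1 + \cdots + c_d) I$.
\end{lemma}

\begin{proof}
If $u$ and $v$ differ in two or more coordinates then $A_{uv} = 0$.
If they differ only in coordinate $i$ then $A_{uv}$ is the tensor product
of $(A_i)_{u_iv_i}$, identity matrices and $U_i$.
The block $A_{vv}$ is the sum over $i$ of the analogous products
with $(A_i)_{v_iv_i}$. This proves the first two claims.

Write $B_i = \tilde A_i \otimes U_i$.
The operators $\tilde A_i$ commute, so that
\[ B_j (B_1 + \cdots + B_{j-1}) = \omega (B_1 + \cdots + B_{j-1}) B_j. \]
Fact~\ref{fact:potter} and induction on $j$ give the formula for $A^m$.
The same argument applies to the $d$ summands of $A_{vv}$.
Finally, $\dim\ker A^m \le m \dim\ker A$ for any matrix,
and $\ker A^m$ contains
$\ker A_1^m \otimes \cdots \otimes \ker A_d^m \otimes \CC^{m^d}$.
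\end{proof}

To apply this lemma we need factors whose $m$-th powers have large kernels.
At the cost of a larger size, any polynomial of degree $m$
can be turned into an $m$-th power.

\begin{lemma}
\label{lemma:lift}
Let $A$ be a scalar weighting of $G$ and let $\pi$ be monic of degree $m$.
There exists a weighting $\hat A$ of $G$, of size $m$, such that
\[ \hat A^m = \pi(A) \otimes I,
\qquad (\hat A_{vv})^m = \pi(A_{vv})\, I \quad \text{for all } v. \]
\end{lemma}

\begin{proof}
Write $\pi(x) = \prod_{j \in \ZZ/(m)} (x - s_j)$ and define
\[ \hat A (y \otimes e_j) = (A - s_j) y \otimes e_{j+1}. \]
For $u \ne v$ we have $\hat A_{uv} = A_{uv} R$, so that $\hat A$ is a weighting.
In $m$ steps the index $j$ returns to its initial value,
and each of the commuting matrices $A - s_j$ has been applied once.
This gives the first identity.
The second is the same computation with the number $A_{vv}$ in place of $A$.
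\end{proof}

\begin{prop}
\label{prop:main}
Under the hypotheses of Theorem~\ref{theo:product},
the graph $G_1 \cp \cdots \cp G_d$ has a weighting $A$ with
$\nu(A) \ge \frac1m \prod_i \dim\ker \pi_i(A_i)$.
If no diagonal entry of $A_1$ is a root of $\pi_1$
then $A$ can be chosen to be looped.
\end{prop}

\begin{proof}
Take $t > 0$ and let $A$ be the twisted product of order $m$
of $t \hat A_1, \hat A_2, \ldots, \hat A_d$.
We have $\nu(\hat A_i^m) = \dim\ker \pi_i(A_i)$,
so the estimate follows from Equation~\eqref{equation:power}.
For each vertex $v$, the matrix $(A_{vv})^m$ is the identity times
\[ t^m \pi_1((A_1)_{v_1v_1}) + \sum_{i \ge 2} \pi_i((A_i)_{v_iv_i}). \]
Under the extra hypothesis, all these numbers are nonzero for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:product}
and Corollary~\ref{coro:fiber}]
The first inequality follows from Proposition~\ref{prop:main}
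and Lemma~\ref{lemma:bounds}.
For the second, let $m = \max_i q(G_i)$.
A real symmetric matrix with at most $m$ distinct eigenvalues
is annihilated by a monic polynomial of degree $m$,
so we may take $\pi_i(A_i) = 0$ for all $i$.
In the corollary, all factors have $q \le m$, which gives the lower bound.
The upper bound follows from Lemma~\ref{lemma:easy} and $Z(P_m) = 1$.
\end{proof}

\section{Paths and cycles}
\label{section:paths}

We now choose the weightings of the factors.
The condition on diagonal entries below is needed only for $\ggr$.
The computation for even cycles is a form of Chambers' relation \cite{Chambers}.

\begin{lemma}
\label{lemma:factors}
A path or cycle of span $s$ has a scalar weighting $A$
annihilated by a monic polynomial $\pi$ of degree $s$.
For $P_s$ and $C_{2s}$ we may also require that
no diagonal entry of $A$ is a root of $\pi$.
\end{lemma}

\begin{proof}
The adjacency matrix of $C_{2s-1}$ is symmetric and has the $s$
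distinct eigenvalues $2\cos(2\pi j/(2s-1))$, $0 \le j < s$.

For $P_s$, add $2$ to the first diagonal entry of the adjacency matrix.
The characteristic polynomial becomes $\pi = \chi_s - 2\chi_{s-1}$,
where $\chi_n$ is the characteristic polynomial of $P_n$.
Exactly one of $\chi_s(0)$ and $\chi_{s-1}(0)$ is zero, so $\pi(0) \ne 0$.
Since $\chi_n(2) = n+1$, we also have $\pi(2) = 1 - s \ne 0$.

For $C_{2s}$, let $\zeta$ be a primitive $s$-th root of unity.
On the basis $e_0, \ldots, e_{2s-1}$ define
\[ X e_h = e_{h+1} \quad (h < 2s-1), \qquad X e_{2s-1} = -e_0,
\qquad T e_h = \zeta^h e_h, \]
and set $A = X + X^{-1} + cT$, where $c > 0$.
We have $TX = \zeta XT$ and $T^s = I$,
and the eigenvalues of $X$ are the $2s$ roots of $\xi^{2s} = -1$.
If $Xy = \xi y$ then $T^j y$ is an eigenvector of $X$
with eigenvalue $\xi\zeta^{-j}$.
The vectors $T^jy$, $0 \le j < s$, therefore span an $A$-invariant subspace,
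and the whole space is the direct sum of two such subspaces,
one with $\xi^s = i$ and one with $\xi^s = -i$.
On each of them $A$ is a diagonal matrix plus $c$ times a cyclic shift.
Its characteristic polynomial there is
\[ \prod_{j=0}^{s-1} (x - \xi\zeta^{-j} - \xi^{-1}\zeta^{j}) - c^s. \]
For $x = z + z^{-1}$ the product equals
$z^{-s}(z^s - \xi^s)(z^s - \xi^{-s}) = z^s + z^{-s}$.
It is thus the same polynomial $\tau(x)$ for both subspaces,
and $\pi = \tau - c^s$ annihilates $A$.
The diagonal entries of $A$ are $c\zeta^h$,
and $\pi(c\zeta^h)$ is the value of $\tau(x) - x^s$ at $c\zeta^h$.
This polynomial is nonzero, since $\tau(2) = 2$ and $s \ge 2$.
Any large $c$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:zero}]
Number the factors so that $G_1$ is the one named in the statement,
and let $z$ be the claimed value of $Z(G)$.
Since $Z(P_m) = 1$ and $Z(C_n) = 2$, Lemma~\ref{lemma:easy} gives
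$Z(G) \le z$ and $\ggr(G) \ge |G| - z$.
By Lemma~\ref{lemma:bounds}, it suffices to find
a looped weighting with $\nu(A) \ge z$.

In the first case, take $A_i$ and $\pi_i$ from Lemma~\ref{lemma:factors}.
For factors of span less than $m$,
multiply $\pi_i$ by a power of $x$ to raise its degree to $m$.
Proposition~\ref{prop:main} gives a looped weighting with $\nu(A) \ge |G|/m$.

In the second case we use polynomials of degree $m-1$.
The factors $G_i$, $i \ge 2$, have span at most $m-1$ and are treated as before.
Let $A_1$ be the adjacency matrix of $C_{2m-1}$ and let
\[ \pi_1(x) = \prod_{j=1}^{m-1} \left( x - 2\cos\frac{2\pi j}{2m-1} \right). \]
The roots of $\pi_1$ are nonzero, and they are double eigenvalues of $A_1$.
Thus $\dim\ker\pi_1(A_1) = 2(m-1)$,
and Proposition~\ref{prop:main} gives a looped weighting with
$\nu(A) \ge 2|G_2| \cdots |G_d| = z$.
\end{proof}

\section{Symmetric matrices for grids}
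\label{section:symmetric}

The {\em maximum nullity over $\CC$} of a graph is the largest nullity
of a complex symmetric scalar weighting.
By Lemma~\ref{lemma:bounds} it is at most the zero forcing number.
For grids we show that equality holds.

\begin{theo}
\label{theo:symmetric}
Let $L_1 \le \cdots \le L_d = m$.
The grid $P_{L_1} \cp \cdots \cp P_{L_d}$ has a diagonalizable
complex symmetric scalar weighting with exactly $m$ distinct eigenvalues,
each of multiplicity $L_1 \cdots L_{d-1}$.
Its maximum nullity over $\CC$ is therefore $L_1 \cdots L_{d-1}$.
\end{theo}

Let $\omega$ be a primitive $m$-th root of unity, $0 \le n < m$ and $p \ne 0$.
On polynomials in $z$ of degree at most $n$, define
\[ T_n z^k = \omega^k z^k, \qquad
J_{n,p}\, z^k = (1 - \omega^k) z^{k-1} + p(\omega^n - \omega^k) z^{k+1}. \]
Since $n < m$, the matrix $J_{n,p}$ is a scalar weighting of $P_{n+1}$.
The next lemma is a root of unity version of a known computation
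with dual $q$-Krawtchouk polynomials (see \cite{Koornwinder}).

\begin{lemma}
\label{lemma:krawtchouk}
If $ab = p$ and $|a| \ne |b|$ then $J_{n,p} + (a+b) T_n$ has the $n+1$
distinct eigenvalues $a\omega^j + b\omega^{n-j}$, $0 \le j \le n$.
\end{lemma}

\begin{proof}
The operator takes $g(z)$ to
\[ z^{-1} \left( (1 + ab\,\omega^n z^2)\, g(z)
- (1-az)(1-bz)\, g(\omega z) \right). \]
The polynomial
$g_j(z) = \prod_{k=0}^{j-1} (1 - a\omega^k z)
\prod_{k=0}^{n-j-1} (1 - b\omega^k z)$ satisfies
\[ (1-az)(1-bz)\, g_j(\omega z) =
(1 - a\omega^j z)(1 - b\omega^{n-j} z)\, g_j(z), \]
and is therefore an eigenvector with eigenvalue $a\omega^j + b\omega^{n-j}$.
The difference between the eigenvalues for $j \ne k$ is
$(\omega^j - \omega^k)(a - b\omega^{n-j-k}) \ne 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:symmetric}]
Conjugating by a diagonal matrix makes $J_{n,p}$ symmetric
and does not change $T_n$; we assume this has been done.
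Write $n_i = L_i - 1$ and $\Sigma_i = n_1 + \cdots + n_i$.
Let $A_0$ be the $1 \times 1$ matrix $(3)$ and define
\[ A_i = A_{i-1} \otimes T_{n_i} + I \otimes J_{n_i,p_i},
\qquad p_i = 2\omega^{\Sigma_{i-1}}. \]
Then $A_i$ is a symmetric scalar weighting of $P_{L_1} \cp \cdots \cp P_{L_i}$.

We claim that $A_i$ has a basis of eigenvectors
indexed by $(j_1, \ldots, j_i)$, $0 \le j_k \le n_k$,
with eigenvalues $2\omega^{j} + \omega^{\Sigma_i - j}$,
where $j = j_1 + \cdots + j_i$.
This is clear for $i = 0$.
Let $y$ be an eigenvector of $A_{i-1}$ with eigenvalue $a + b$,
where $a = 2\omega^j$ and $b = \omega^{\Sigma_{i-1} - j}$.
Then $ab = p_i$, and $A_i$ acts on $y \otimes \CC^{L_i}$
as $J_{n_i,p_i} + (a+b)T_{n_i}$.
The claim follows from Lemma~\ref{lemma:krawtchouk}.

Two eigenvalues of $A_d$ agree exactly when
the corresponding values of $j$ agree modulo $m$.
Since $L_d = m$, each residue occurs $L_1 \cdots L_{d-1}$ times.
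Subtracting an eigenvalue from the diagonal gives the required nullity.
\end{proof}

\section{Hollow weightings}
\label{section:hollow}

The weightings produced by Lemma~\ref{lemma:lift} need not be hollow,
so they say nothing about perfect matchings.
We instead construct hollow weightings of the factors
whose $m$-th powers are already scalar.

\begin{lemma}
\label{lemma:hollowcycle}
For $k \ge 2$, the cycle $C_{2k}$ has a hollow scalar weighting with $A^k = 0$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $k$-th root of unity.
For $h \in \ZZ/(2k)$ define $X e_h = e_{h+1}$ and $Y e_h = -\zeta^{h-1} e_{h-1}$,
and set $A = X + Y$.
We have $YX = \zeta XY$, so that $A^k = X^k + Y^k$ by Fact~\ref{fact:potter}.
The product of all $k$-th roots of unity is $(-1)^{k-1}$.
Hence $Y^k e_h = -e_{h-k} = -e_{h+k} = -X^k e_h$.
\end{proof}

\begin{lemma}
\label{lemma:hollowpath}
Let $m$ be even and $n \le m$.
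The path $P_n$ has a hollow scalar weighting
with $A^m = 0$ if $n$ is odd, and with $A^m = I$ if $n$ is even.
\end{lemma}

\begin{proof}
For odd $n$, let $F(x) = x^n$.
For even $n$, let $F(x) = \prod_i (x^2 - t_i)$,
where $t_1, \ldots, t_{n/2}$ are distinct roots of $t^{m/2} = 1$;
then $F$ divides $x^m - 1$.
It suffices to find a basis of $\CC[x]/(F)$
in which multiplication by $x$ is a hollow scalar weighting of $P_n$.

The algebra $\CC[x]/(F)$ is the direct sum of its even and odd parts.
Let $\ell$ be a linear functional which vanishes on the odd part,
and let $\langle g, h \rangle = \ell(gh)$.
Suppose that the determinants
$\Delta_j = \det(\ell(x^{r+s}))_{0 \le r,s < j}$ are nonzero for $1 \le j \le n$.
The Gram--Schmidt process then gives an orthogonal basis $g_0, \ldots, g_{n-1}$,
where $g_j$ is monic of degree $j$, has the parity of $j$
and satisfies $\langle g_j, g_j \rangle \ne 0$.
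The number $\langle x g_i, g_j \rangle$ is symmetric in $i$ and $j$.
It vanishes for $j = i$ by parity, vanishes for $j \ge i+2$ by degree,
and equals $\langle g_j, g_j \rangle$ for $j = i+1$.
This is the desired basis.

It remains to find $\ell$.
Write $t = x^2$. Separating even and odd powers gives
$\Delta_j = D_{\lceil j/2 \rceil} E_{\lfloor j/2 \rfloor}$,
where $E_0 = 1$ and
\[ D_a = \det(\ell(t^{r+s}))_{0 \le r,s < a}, \qquad
E_a = \det(\ell(t^{r+s+1}))_{0 \le r,s < a}. \]
These are polynomial functions of $\ell$,
so it is enough to see that none of the factors vanishes identically.
For odd $n$, let $\ell$ extract the coefficient of $t^{a-1}$ in the case of $D_a$,
and that of $t^a$ in the case of $E_a$.
The matrix is then antidiagonal, with determinant $\pm 1$.
For even $n$, let $\ell(g) = g(t_1) + \cdots + g(t_a)$ for polynomials $g$ in $t$.
Then $D_a = \prod_{i < j \le a} (t_i - t_j)^2 \ne 0$
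and $E_a = t_1 \cdots t_a D_a \ne 0$.
\end{proof}

\section{Proof of Theorem \ref{theo:matchings}}
\label{section:matchings}

The upper bounds come from a single construction.
For the square it stacks the two concentric tilings
which are extremal in the plane \cite{PK}.

\begin{lemma}
\label{lemma:rings}
Let $G$ and $H$ be bipartite graphs.
Let $\sigma$ be a permutation of $V(G)$ taking each vertex to a neighbor,
and let $S \subseteq V(G)$ contain equally many black and white vertices.
Suppose that, for some total order on $V(G)$,
$\sigma(v)$ is the largest element of $N[v]$ for every $v \notin S$.
Then $f(G \cp H) \le |S|\,|H|/2$.
\end{lemma}

\begin{proof}
Match each black vertex $(v,h)$ of $G \cp H$ with $(\sigma(v),h)$.
This is a perfect matching $M$.
Let $F$ consist of its $|S|\,|H|/2$ edges with $v \in S$.
If another perfect matching contains $F$,
there is an $M$-alternating cycle avoiding $F$.
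Among the white vertices of this cycle,
choose one with the smallest first coordinate.
It has the form $(\sigma(v),h)$, where $(v,h)$ is on the cycle and $v \notin S$.
The other neighbor of $(v,h)$ on the cycle is white,
and its first coordinate belongs to $N[v] \smallsetminus \{\sigma(v)\}$.
This coordinate is smaller than $\sigma(v)$, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:upper}
For every bipartite graph $H$ we have $f(C_{2m} \cp H) \le |H|$ and,
if $m$ is even, $f(P_m \cp P_m \cp H) \le m|H|/2$.
\end{lemma}

\begin{proof}
For the cycle, take $\sigma(v) = v+1$,
the order $0 < 1 < \cdots < 2m-1$ and $S = \{0, 2m-1\}$.

For the square, use half-integer coordinates $(x,y)$ centered at the origin,
as in Example~\ref{example:44}.
Let $\sigma$ move each vertex one step counterclockwise along its ring,
a level set of $\max(|x|,|y|)$.
Order the vertices by polar angle in $(0,2\pi)$,
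breaking ties by increasing distance from the origin.
Let $S$ consist of the $m$ vertices $(x, \pm\frac12)$ with $x > 0$.

If $v \notin S$, no edge at $v$ crosses the positive $x$-axis.
The angles of the elements of $N[v]$ can then be compared
by means of their signed angles measured from $v$.
This comparison is invariant under quarter turns,
so we may assume that $v = (x,y)$ with $-x \le y < x$ and $\sigma(v) = (x,y+1)$.
In the right half plane, the angle increases with the slope.
The slope $(y+1)/x$ exceeds those of $(x,y)$ and $(x,y-1)$.
It also exceeds that of $(x+1,y)$, because $(y+1)(x+1) - xy = x+y+1 > 0$.

We are left with the neighbor $(x-1,y)$.
If $x = \frac12$, its signed angle from $v$ is $-\pi/2$, so it precedes $v$.
Otherwise $(y+1)(x-1) - xy = x-y-1 \ge 0$.
In the case of equality the two vertices are $(x-1,x-1)$ and $\sigma(v) = (x,x)$,
and the tie is broken in favor of $\sigma(v)$.
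Thus Lemma~\ref{lemma:rings} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:matchings}]
Let $G$ be the graph in the statement.
Set $m = k_d$ in the first item and $m = L_d$ in the second.
In both cases we must prove that $f(G) = |G|/(2m)$,
and Lemma~\ref{lemma:upper} gives the upper bound.

For the torus, Lemma~\ref{lemma:hollowcycle} gives hollow weightings
of the factors with $A_i^m = 0$.
For the grid, take the weightings of Lemma~\ref{lemma:hollowpath}.
At least two sides are even,
so there are nonzero numbers $c_i$, one for each even side, with $\sum c_i = 0$.
Multiply the corresponding weightings by $m$-th roots of the $c_i$,
so that $A_i^m = c_i I$.

In both cases the twisted product $A$ of order $m$ is hollow,
and $A^m = 0$ by Equation~\eqref{equation:power}.
Hence $\nu(A) \ge |G|/m$,
and Lemma~\ref{lemma:bounds} gives $f(G) \ge |G|/(2m)$.
\end{proof}

\section{Cartesian powers}
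\label{section:powers}

A path $p_1 \cdots p_m$ is a {\em unique shortest path}
if every other path from $p_1$ to $p_m$ has at least $m$ edges.
Let $\usp(G)$ be the largest order of such a path in $G$.
It is known that $\usp(G) \le q(G)$ \cite{Ahmadi}.
Unique shortest paths also yield small zero forcing sets.
For complete graphs and $m = 2$, the bound below is the value found in \cite{ASZ}.

\begin{theo}
\label{theo:upper}
Let $G_1, \ldots, G_d$ be connected graphs,
each containing a unique shortest path with $m \ge 2$ vertices.
For $G = G_1 \cp \cdots \cp G_d$,
\[ Z(G) \le \frac{|G|}{m} + \frac{m-1}{m} \prod_{i=1}^{d} (|G_i| - m). \]
\end{theo}

\begin{proof}
In each factor, call the chosen path $p_1 \cdots p_m$.
Give its edges length $1$ and all other edges length $1 - 1/m$.
The path is still a shortest one,
so the distance $t_i$ from $p_1$ in $G_i$ satisfies $t_i(p_j) = j-1$.
Choose numbers $w_1 > \cdots > w_d > (1 - 1/m) w_1 > 0$
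and set $\Phi(v) = \sum_i w_i t_i(v_i)$.

Color a vertex if none of its coordinates lies on a chosen path,
or if the first coordinate which does so equals $p_1$.
There are $\prod_i (|G_i| - m)$ vertices of the first kind.
Exactly one in $m$ of the remaining vertices is of the second kind,
so the number of colored vertices is the claimed bound.

We prove by induction on $\Phi(v)$ that every vertex $v$ gets colored.
If $v$ is not colored initially, its first coordinate on a chosen path
is $v_i = p_{j+1}$, for some $j \ge 1$.
Let $u$ be obtained from $v$ by replacing this coordinate by $p_j$,
so that $\Phi(v) = \Phi(u) + w_i$.
Let $u' \ne v$ be a neighbor of $u$, differing from it in coordinate $l$.
If $u_l u'_l$ is not an edge of the chosen path then
$\Phi(u') - \Phi(u) \le (1 - 1/m) w_l < w_i$.
If it is, then $l \ge i$.
For $l > i$ we have $\Phi(u') - \Phi(u) \le w_l < w_i$,
and for $l = i$ we have $u'_i = p_{j-1}$ and $\Phi(u') < \Phi(u)$.
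By induction, $u$ and all its neighbors other than $v$ get colored.
Hence so does $v$.
\end{proof}

\begin{coro}
\label{coro:density}
For a connected graph $G$ with at least two vertices, the $d$-th Cartesian powers satisfy
\[ \frac{1}{q(G)} \le \lim_{d \to \infty} \frac{Z(G^{\square d})}{|G|^d}
\le \frac{1}{\usp(G)}. \]
The limit is $1/m$ for $C_{2m-1}$ and $1/3$ for the Petersen graph.
\end{coro}

\begin{proof}
The sequence is nonincreasing by Lemma~\ref{lemma:easy},
and the bounds follow from Theorems~\ref{theo:product} and~\ref{theo:upper}.
In the two examples, the adjacency matrix has respectively $m$ and $3$
distinct eigenvalues, and there is a unique shortest path
with that number of vertices.
\end{proof}

\begin{remark}
\label{remark:oddbounds}
Let $G$ be a product of paths and cycles of span at most $m$,
with $r$ factors equal to $C_{2m-1}$.
Theorem~\ref{theo:product} and Lemma~\ref{lemma:factors} bound $Z(G)$ from below.
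For an upper bound, apply Theorem~\ref{theo:upper} to these $r$ factors
and Lemma~\ref{lemma:easy} to the others. We obtain
\[ \frac{|G|}{m} \le Z(G) \le
\frac{|G|}{m} \left( 1 + \frac{m-1}{2^r} \right). \]
This applies in particular to the case left out of Theorem~\ref{theo:zero}.
\end{remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{ASZ}
A. Abiad, R. Simoens and S. Zeijlemaker,
On the diameter and zero forcing number of some graph classes
in the Johnson, Grassmann and Hamming association scheme, arXiv:2302.07757.

\bibitem{Ahmadi}
B. Ahmadi, F. Alinaghipour, M. Cavers, S. Fallat, K. Meagher and S. Nasserasr,
Minimum number of distinct eigenvalues of graphs,
{\em Electron. J. Linear Algebra} 26 (2013), 673--691.

\bibitem{AIM}
AIM Minimum Rank -- Special Graphs Work Group,
Zero forcing sets and the minimum rank of graphs,
{\em Linear Algebra Appl.} 428 (2008), 1628--1648.

\bibitem{BH}
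J. Backelin and J. Herzog, On Ulrich-modules over hypersurface rings,
in {\em Commutative Algebra}, MSRI Publ. 15, Springer, 1989, 63--68.

\bibitem{Benson}
K. Benson, D. Ferrero, M. Flagg, V. Furst, L. Hogben, V. Vasilevska and B. Wissman,
Zero forcing and power domination for graph products,
{\em Australas. J. Combin.} 70 (2018), 221--235.

\bibitem{Bresar2016}
B. Bre\v{s}ar, Cs. Bujt\'as, T. Gologranc, S. Klav\v{z}ar, G. Ko\v{s}mrlj,
B. Patk\'os, Zs. Tuza and M. Vizer,
Dominating sequences in grid-like and toroidal graphs,
{\em Electron. J. Combin.} 23 (2016); arXiv:1607.00248.

\bibitem{Bresar2017}
B. Bre\v{s}ar, Cs. Bujt\'as, T. Gologranc, S. Klav\v{z}ar, G. Ko\v{s}mrlj,
B. Patk\'os, Zs. Tuza and M. Vizer,
Grundy dominating sequences and zero forcing sets,
{\em Discrete Optim.} 26 (2017), 66--77.

\bibitem{BG}
D. Burgarth and V. Giovannetti, Full control by locally induced relaxation,
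{\em Phys. Rev. Lett.} 99 (2007), 100501.

\bibitem{Chambers}
W. G. Chambers, Linear-network model for magnetic breakdown in two dimensions,
{\em Phys. Rev.} 140 (1965), A135--A143.

\bibitem{Diwan}
A. A. Diwan, The minimum forcing number of perfect matchings in the hypercube,
{\em Discrete Math.} 342 (2019), 1060--1062.

\bibitem{Huang}
H. Huang, Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture,
{\em Ann. of Math.} 190 (2019), 949--955.

\bibitem{KS}
C. Klivans and N. C. Saldanha,
Domino tilings and flips in dimensions 4 and higher, arXiv:2007.08474.

\bibitem{Koornwinder}
T. H. Koornwinder,
Askey--Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group,
{\em SIAM J. Math. Anal.} 24 (1993), 795--813.

\bibitem{Lin}
J. C.-H. Lin, Zero forcing number, Grundy domination number, and their variants,
{\em Linear Algebra Appl.} 563 (2019), 240--254.

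\bibitem{rectangle}
{\em Minimum forcing numbers of rectangle grids}, preprint, arXiv:2612.40544.

\bibitem{Mohammadian}
A. Mohammadian, On the forcing matching numbers of prisms of graphs,
{\em Discrete Math.} (2022).

\bibitem{PK}
L. Pachter and P. Kim, Forcing matchings on square grids,
{\em Discrete Math.} 190 (1998), 287--294.

\bibitem{Potter}
H. S. A. Potter, On the latent roots of quasi-commutative matrices,
{\em Amer. Math. Monthly} 57 (1950), 321--322.

\bibitem{Riddle}
M. E. Riddle, The minimum forcing number for the torus and hypercube,
{\em Discrete Math.} 245 (2002), 283--292.

\bibitem{SZ}
Q. Shi and H. Zhang,
Minimum forcing numbers of perfect matchings of circular and prismatic graphs,
arXiv:2502.10981.

\bibitem{TZ}
J. Tian and H. Zhang,
The minimum forcing number of graphs and involutory weighted adjacency matrices,
arXiv:2611.11813.

\bibitem{Tikaradze}
A. Tikaradze, Induced subgraphs of powers of oriented cycles,
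{\em Linear Multilinear Algebra} 70 (2022), 3301--3303.

\end{thebibliography}

\end{document}
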